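\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\win}{w^{\mathrm{in}}}

\begin{document}

\begin{center}
{\Large\textbf{The discrete collision-induced breakage equation with mass transfer: a short proof of global existence}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small \textbf{Abstract.} A short and self-contained proof is given of the theorem of Ali, Giri and Lauren\c{c}ot on global mass-conserving solutions to the discrete collision-induced breakage equation with mass transfer. The theorem is obtained under its original assumptions, for all initial data with finite mass, and with the same bounds on superlinear moments. The equation is approximated by finite systems in which oversized fragments are replaced by monomers. The limit is taken at positive times only, and the initial condition is recovered from mass conservation and a lower bound on each component. Neither the de la Vall\'ee Poussin theorem nor an earlier existence result for infinite systems is needed. The accompanying results on uniqueness and stationary solutions are then deduced.}
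\end{quote}

\vspace{.3cm}

\section{Introduction}

In collision-induced breakage, two clusters meet and their combined mass is shared among fragments. This mechanism appears in models of raindrops and of planet formation \cite{LG76, Saf72}. If each cluster consists of finitely many identical monomers, then the concentration $w_i(t)$ of clusters of size $i\ge1$ at time $t\ge 0$ solves
\begin{align}
\frac{dw_i}{dt} & = \frac12 \sum_{j=i+1}^{\infty}\sum_{k=1}^{j-1} B_{j-k,k}^i\, a_{j-k,k}\, w_{j-k} w_k - \sum_{j=1}^{\infty} a_{i,j} w_i w_j, \qquad i\ge 1, \label{EQ}\\
w_i(0) & = \win_i, \qquad i\ge 1. \label{IC}
\end{align}
The collision kernel $a_{j,k}$ is the rate at which clusters of sizes $j$ and $k$ collide, and the daughter distribution function $B_{j,k}^i$ is the mean number of fragments of size $i$ that such a collision produces. Each collision preserves mass: for $i,j,k\ge1$,
\begin{equation}
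B_{j,k}^i = B_{k,j}^i \ge 0, \qquad B_{j,k}^i = 0 \;\text{ if }\; i\ge j+k, \qquad \sum_{s=1}^{j+k-1} s B_{j,k}^s = j+k. \label{LMC}
\end{equation}
These conditions allow a fragment to be larger than both incoming clusters, which is what is meant by mass transfer.

Lauren\c{c}ot and Wrzosek \cite{LW01} constructed mass-conserving solutions, also in the presence of coagulation, for kernels growing at most linearly. Without mass transfer, clusters can only shrink, and much faster growth of the kernel is admissible \cite{AGL24a, AL25}. With mass transfer, kernels of superlinear growth were reached by Ali, Giri and Lauren\c{c}ot \cite{AGL}, whose analysis was adapted to continuous sizes by Jaiswal and Giri \cite{JG25}. The kernels in \cite{AGL} are
\begin{equation}
a_{j,k} = A\big(j^\alpha k^\beta + j^\beta k^\alpha\big), \qquad A>0, \quad \alpha\le\beta\le1, \quad \alpha<1, \quad \beta>0, \label{KER}
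\end{equation}
where $\alpha$ may be negative. Two further conditions are imposed on $B$. For every $m>1$ there are $\epsilon_m\in(0,1)$ and $\kappa_m\ge1$ such that
\begin{subequations}\label{BC}
\begin{equation}
\sum_{i=1}^{j+k-1} i^m B_{j,k}^i \le (1-\epsilon_m)\big(j^m+k^m\big) + \kappa_m\big(j^{m-1}k + jk^{m-1}\big), \qquad j,k\ge1, \label{BCa}
\end{equation}
and collisions do not lower the number of clusters,
\begin{equation}
\sum_{i=1}^{j+k-1} B_{j,k}^i \ge 2, \qquad j,k\ge1. \label{BCb}
\end{equation}
\end{subequations}
Both hold for the uniform distribution $B_{j,k}^i = 2/(j+k-1)$, $1\le i<j+k$, and for some unbounded distributions; see \cite[Section~1]{AGL}.

The main theorem of \cite{AGL}, restated below as Theorem~\ref{TH1}, provides a global mass-conserving solution for every initial condition with finite mass, and bounds all its superlinear moments at positive times. The proof in \cite{AGL} starts from an infinite truncated system, which is solved by the theory of \cite{LW01}, and derives the moment bounds from a series of interpolation inequalities. These bounds blow up as $t\to0$, so a second family of estimates is built on the de la Vall\'ee Poussin theorem, with separate arguments for $\beta<1$ and $\beta=1$. The limit is then identified as in \cite{AGL24a, LW01}. The aim of this note is to give a simpler proof, based on three observations.
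\begin{itemize}
\item[(i)] Replacing every cluster larger than $l$ by its monomers keeps the mass, raises the number of clusters and lowers all superlinear moments. This yields a \emph{finite} system for which the moment inequalities hold with the same constants and the same kernel. The usual cut-off $a_{j,k}\mathbf{1}_{\{j+k\le l\}}$ lacks this property, since it freezes the largest clusters.
\item[(ii)] One pointwise inequality, \eqref{KEY} below, controls the positive term in the moment equation for all values of $m$, $\alpha$ and $\beta$.
\item[(iii)] No estimate on large sizes is needed near $t=0$. The moment bounds already give the equation and the conservation of mass for $t>0$. Each $w_i$ can decay at most at an exponential rate proportional to $i$, so $\liminf_{t\to0} w_i(t)\ge \win_i$. As the total mass is that of $\win$, this forces $w(t)\to\win$ in the mass norm.
\end{itemize}

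Several ingredients come from earlier work. The plan of the moment estimate, in which a lower bound on the number of clusters leads to a differential inequality with superlinear damping, is that of \cite{AGL}. Creation of moments, and its use to control tails at positive times, is familiar for the Boltzmann equation \cite{LM12, Wen97} and for coagulation with strong fragmentation \cite{dC95}. The last step of (iii) is Scheff\'e's argument \cite{Sch47}, a version of which is used for cluster equations in \cite{BCP86}. Breaking the largest clusters into monomers occurs as a physical mechanism in the Becker--D\"oring model of \cite{PV20}; here it serves as an approximation scheme.

\subsection{Outline}
The results are stated in Section~\ref{SEC2}. Section~\ref{SEC3} contains the whole proof of Theorem~\ref{TH1}; beyond elementary inequalities and convergence theorems for series and integrals, it uses only finite systems of differential equations and the Arzel\`a--Ascoli theorem. For completeness, the other two theorems of \cite{AGL}, on uniqueness and on stationary solutions, are deduced in Sections~\ref{SEC4} and~\ref{SEC5}. The methods in those two sections are the ones of \cite{AGL}, in a condensed form.

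\section{Main results}\label{SEC2}

\subsection{Notation}
For a real sequence $y=(y_i)_{i\ge1}$ and $m\in\mathbb{R}$, we write
\begin{equation*}
\|y\|_m = \sum_{i\ge1} i^m|y_i|, \qquad M_m(y) = \sum_{i\ge1} i^m y_i .
\end{equation*}
The Banach space $Y_m$ consists of the sequences with $\|y\|_m<\infty$, and $Y_m^+$ is the set of its non-negative elements. The right-hand side of \eqref{EQ} is $Q_i(w)=G_i(w)-L_i(w)$, where
\begin{equation*}
G_i(y) = \frac12\sum_{j,k\ge1} B_{j,k}^i a_{j,k} y_j y_k, \qquad L_i(y) = y_i\sum_{j\ge1} a_{i,j} y_j .
\end{equation*}

\subsection{Weak solutions}
We use the notion of solution of \cite{AGL}.

\begin{definition}\label{DEF}
Let $\win\in Y_1^+$. A solution to \eqref{EQ}--\eqref{IC} on $[0,\infty)$ is a sequence $w=(w_i)_{i\ge1}$ of non-negative continuous functions on $[0,\infty)$ such that, for all $i\ge1$ and $t>0$, the functions $\sum_j a_{i,j}w_j$ and $G_i(w)$ belong to $L^1(0,t)$ and
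\begin{equation}
w_i(t) = \win_i + \int_0^t Q_i(w(\tau))\,d\tau. \label{INT}
\end{equation}
It is mass-conserving if $M_1(w(t))=M_1(\win)$ for all $t\ge0$.
\end{definition}

\subsection{Well-posedness}
The main theorem reads as follows.

\begin{theorem}\label{TH1}
Assume \eqref{LMC}, \eqref{KER} and \eqref{BC}, and let $\win\in Y_1^+$. Then \eqref{EQ}--\eqref{IC} has a mass-conserving solution $w\in C([0,\infty),Y_1)\cap C^1((0,\infty),Y_1)$ such that
\begin{equation}
M_0(w(t))\ge M_0(\win), \qquad t\ge0. \label{ZERO}
\end{equation}
Moreover, whenever $m>1$ and $\rho_1\ge\rho_0>0$ satisfy
\begin{equation}
M_0(\win)\ge\rho_0, \qquad M_1(\win)\le\rho_1, \label{RHO}
\end{equation}
this solution obeys, for all $t>0$,
\begin{align}
M_m(w(t)) & \le F_m\Big(1+\frac1t\Big)^{\frac{m-1}{\beta}}, \label{CREA}\\
M_m(w(t)) & \le \max\big\{M_m(\win),\mu_m\big\} \qquad \text{if } \win\in Y_m. \label{PROP}
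\end{align}
The positive constants $F_m$ and $\mu_m$ depend only on $m$, $A$, $\alpha$, $\beta$, $\epsilon_m$, $\kappa_m$, $\rho_0$ and $\rho_1$.
\end{theorem}

If $\win=0$, then $w=0$ is a solution. Otherwise, the choice $\rho_0=M_0(\win)$, $\rho_1=M_1(\win)$ gives \eqref{CREA} in the form stated in \cite{AGL}. With one more moment, the solution is unique.

\begin{theorem}\label{TH2}
Assume \eqref{LMC}, \eqref{KER} and \eqref{BC}, and let $\win\in Y_{1+\beta}^+$. Then \eqref{EQ}--\eqref{IC} has exactly one solution $\Psi(\cdot\,;\win)$ in $L^\infty((0,\infty),Y_{1+\beta})$, and it has all the properties listed in Theorem~\ref{TH1}. For $\rho_1\ge\rho_0>0$ and $R\ge\mu_{1+\beta}$, the map $\Psi$ is a dynamical system on
\begin{equation*}
\mathcal{S}(\rho_0,\rho_1,R) = \big\{ y\in Y_1^+ : M_0(y)\ge\rho_0,\ M_1(y)=\rho_1,\ M_{1+\beta}(y)\le R\big\},
\end{equation*}
endowed with the topology of $Y_1$.
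\end{theorem}

\subsection{Stationary solutions}
A system made only of monomers is at rest. Under either of two additional assumptions, there are other equilibria.

\begin{theorem}\label{TH3}
Assume \eqref{LMC}, \eqref{KER} and \eqref{BC}, and let $\rho_1>\rho_0>0$.
\begin{itemize}
\item[(a)] If $\sum_{i\ge1}B_{j,k}^i=2$ for all $j,k\ge1$, then \eqref{EQ} has a stationary solution $w^\star\in\bigcap_{m\ge1}Y_m^+$ with $M_1(w^\star)=\rho_1$ and $M_0(w^\star)=\rho_0$.
\item[(b)] If $\sum_{i\ge2}B_{1,j}^i\ge1$ and $\sum_{i\ge2}B_{j,k}^i\ge2$ for all $j,k\ge2$, then \eqref{EQ} has a stationary solution $w^\star\in\bigcap_{m\ge1}Y_m^+$ with $M_1(w^\star)=\rho_1$, $M_0(w^\star)\ge\rho_0$ and $w_1^\star<M_0(w^\star)$.
\end{itemize}
\end{theorem}

\section{Existence}\label{SEC3}

Throughout this section, \eqref{LMC}, \eqref{KER} and \eqref{BC} hold, $\win\in Y_1^+\setminus\{0\}$, and $\rho_0$, $\rho_1$ are any positive numbers satisfying \eqref{RHO}. We first record two facts about $Q$.

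By \eqref{KER} and \eqref{LMC}, we have $a_{j,k}\le2Ajk$ and $\sum_i i^mB_{j,k}^i\le(j+k)^m\le(2jk)^m$ for $m\ge1$. Hence $G$ and $L$ are the quadratic maps of bounded bilinear maps from $Y_{m+1}\times Y_{m+1}$ to $Y_m$, so that
\begin{equation}
Q:Y_{m+1}\to Y_m \ \text{ is Lipschitz continuous on bounded sets}, \qquad m\ge1. \label{LIP}
\end{equation}
Next, if $y$ has finite support and $\phi$ is any sequence, then exchanging finite sums gives
\begin{equation}
\sum_{i\ge1}\phi_iQ_i(y) = \frac12\sum_{j,k\ge1}D_\phi(j,k)\,a_{j,k}y_jy_k, \qquad D_\phi(j,k) := \sum_{i\ge1}\phi_iB_{j,k}^i-\phi_j-\phi_k. \label{WF}
\end{equation}
For such $y\ge0$, it follows from \eqref{LMC} and \eqref{BCb} that $M_1(Q(y))=0$ and $M_0(Q(y))\ge0$.

\subsection{Approximation}
For $l\ge2$, let $E_l\simeq\mathbb{R}^l$ be the space of sequences vanishing for $i>l$, and let $E_l^+$ be its positive cone. The linear map $P_l:Y_1\to E_l$ defined by
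\begin{equation*}
P_ly = \Big(y_1+\sum_{i>l}iy_i,\ y_2,\ \dots,\ y_l,\ 0,\ 0,\ \dots\Big)
\end{equation*}
replaces each cluster of size $i>l$ by $i$ monomers. Clearly,
\begin{equation}
\|P_ly\|_2\le\|y\|_2, \qquad \|P_ly-y\|_1\le\frac2l\|y\|_2, \qquad y\in Y_2. \label{P1}
\end{equation}
The map $P_l$ changes $M_m$ by $\sum_{i>l}(i-i^m)y_i$. Therefore, if $y_i\ge0$ for all $i>l$, then
\begin{equation}
M_0(P_ly)\ge M_0(y), \qquad M_1(P_ly)=M_1(y), \qquad M_m(P_ly)\le M_m(y) \quad (m>1), \label{P2}
\end{equation}
and $(P_ly)_i\ge y_i$ for $i\le l$. This applies to $y=\win$. It also applies to $y=Q(z)$ with $z\in E_l^+$, because $L_i(z)=0$ for $i>l$. We approximate \eqref{EQ}--\eqref{IC} by the following system in $E_l$:
\begin{equation}
\frac{dw^l}{dt} = P_lQ(w^l), \qquad w^l(0)=P_l\win. \label{APP}
\end{equation}

\begin{lemma}\label{LEM1}
The system \eqref{APP} has a unique solution $w^l\in C^1([0,\infty),E_l)$. It is non-negative and satisfies, for $t\ge0$ and $1\le i\le l$,
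\begin{equation}
M_1(w^l(t))=M_1(\win), \qquad M_0(w^l(t))\ge M_0(\win), \qquad w_i^l(t)\ge \win_i e^{-2A\rho_1it}. \label{BASIC}
\end{equation}
\end{lemma}

\begin{proof}
The vector field $P_lQ$ is polynomial on $E_l$, and
\begin{equation}
(P_lQ(z))_i \ge -L_i(z) \ge -2AM_1(z)\,i z_i, \qquad z\in E_l^+, \quad i\le l. \label{LOSS}
\end{equation}
In particular, its $i$th component is non-negative on the face $\{z_i=0\}$ of $E_l^+$. So the maximal solution given by the Cauchy--Lipschitz theorem stays in $E_l^+$. By \eqref{P2},
\begin{equation*}
\frac{d}{dt}M_1(w^l)=M_1(Q(w^l))=0, \qquad \frac{d}{dt}M_0(w^l)\ge M_0(Q(w^l))\ge0.
\end{equation*}
Together with \eqref{P2} for $\win$, this gives the first two assertions of \eqref{BASIC}. The first one excludes blow-up, and the third follows by integrating \eqref{LOSS}.
\end{proof}

\subsection{Moment estimates}
The next lemma is the only place where \eqref{BCa} is used.

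\begin{lemma}\label{LEM2}
Let $m>1$ and $q=\beta/(m-1)$. There are $c_m>0$ and $\mu_m>0$, depending only on the parameters listed in Theorem~\ref{TH1}, such that
\begin{equation*}
M_m(Q(y)) \le c_m\big(\mu_m^{1+q}-M_m(y)^{1+q}\big)
\end{equation*}
for every finitely supported $y\ge0$ with $M_0(y)\ge\rho_0$ and $M_1(y)\le\rho_1$.
\end{lemma}

\begin{proof}
Set $\theta=\min\{1,\,m-1,\,1-\alpha\}>0$. For $1\le k\le j$ and $r=k/j\le1$,
\begin{equation}
\begin{split}
\big(j^{m-1}k+jk^{m-1}\big)a_{j,k} & = Aj^{m+\beta}k^\alpha\big(r+r^{m-1}\big)\big(1+r^{\beta-\alpha}\big) \\
& \le 4Aj^{m+\beta}k^\alpha r^\theta \le 4Aj^{m+\beta-\theta}k .
\end{split}\label{KEY}
\end{equation}
By symmetry, the left-hand side is at most $4A(j^{m+\beta-\theta}k+jk^{m+\beta-\theta})$ for all $j,k\ge1$. Also $j^ma_{j,k}\ge Aj^{m+\beta}k^\alpha$ for all $j,k\ge1$. Writing $M_p$ for $M_p(y)$, we thus obtain from \eqref{WF} with $\phi_i=i^m$ and from \eqref{BCa} that
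\begin{equation}
M_m(Q(y)) \le 4A\kappa_mM_1M_{m+\beta-\theta} - A\epsilon_mM_\alpha M_{m+\beta}. \label{POV}
\end{equation}
Jensen's inequality, with the probability weights $y_i/M_0$ and $iy_i/M_1$ respectively, gives
\begin{align*}
M_\alpha & \ge M_{-|\alpha|} \ge M_0\,(M_1/M_0)^{-|\alpha|} \ge \delta := \rho_0(\rho_0/\rho_1)^{|\alpha|},\\
M_{m+\beta} & \ge M_1\,(M_m/M_1)^{1+q} \ge \rho_1^{-q}M_m^{1+q}.
\end{align*}
Put $b=A\epsilon_m\delta/2$. Since $\theta>0$, the function $x\mapsto4A\kappa_m\rho_1x^{m+\beta-\theta}-bx^{m+\beta}$ is bounded above on $[1,\infty)$ by some $K>0$. As $M_0\le\rho_1$, we conclude from \eqref{POV} that
\begin{equation*}
M_m(Q(y)) \le KM_0-bM_{m+\beta} \le K\rho_1-b\rho_1^{-q}M_m^{1+q}.
\end{equation*}
This is the claim, with $c_m=b\rho_1^{-q}$ and $\mu_m^{1+q}=K\rho_1/c_m$.
\end{proof}

\begin{corollary}\label{COR}
For each $m>1$, the functions $w^l$ satisfy \eqref{CREA} and \eqref{PROP}, with constants that do not depend on $l$.
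\end{corollary}

\begin{proof}
By \eqref{P2}, \eqref{BASIC} and Lemma~\ref{LEM2}, the function $X=M_m(w^l)$ satisfies
\begin{equation*}
X' \le M_m(Q(w^l)) \le c_m\big(\mu_m^{1+q}-X^{1+q}\big), \qquad X(0)\le M_m(\win).
\end{equation*}
The constant $\max\{X(0),\mu_m\}$ is a supersolution, which proves \eqref{PROP}. So is the function $Z(t)=\mu_m+(c_mqt)^{-1/q}$, because
\begin{equation*}
Z'=-c_m(Z-\mu_m)^{1+q}\ge c_m\big(\mu_m^{1+q}-Z^{1+q}\big).
\end{equation*}
Since $Z(t)\to\infty$ as $t\to0$, comparison gives $X\le Z$ on $(0,\infty)$. Hence \eqref{CREA} holds with $F_m=\mu_m+(c_mq)^{-1/q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH1}}
We pass to the limit for $t>0$ and then examine $t=0$.

\medskip
\noindent\emph{Step 1: positive times.}
Let $0<s<T$. By Corollary~\ref{COR}, the sequence $(w^l)$ is bounded in $C([s,T],Y_3)$. By \eqref{LIP} and \eqref{P1}, both $Q(w^l)$ and $dw^l/dt=P_lQ(w^l)$ are then bounded in $C([s,T],Y_2)$. Bounded subsets of $Y_3$ are relatively compact in $Y_2$, since $\sum_{i>N}i^2|y_i|\le\|y\|_3/N$. The Arzel\`a--Ascoli theorem and a diagonal argument thus provide a subsequence and a non-negative $w\in C((0,\infty),Y_2)$ such that
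\begin{equation*}
w^l\longrightarrow w \quad\text{in } C([s,T],Y_2) \quad\text{for all } 0<s<T.
\end{equation*}
By \eqref{LIP} and the second inequality in \eqref{P1}, $P_lQ(w^l)\to Q(w)$ in $C([s,T],Y_1)$. Hence $w\in C^1((0,\infty),Y_1)$ and
\begin{equation}
w(t)=w(s)+\int_s^tQ(w(\tau))\,d\tau, \qquad 0<s<t. \label{POS}
\end{equation}
Letting $l\to\infty$ in \eqref{BASIC}, we find, for $t>0$ and $i\ge1$,
\begin{equation}
M_1(w(t))=M_1(\win), \qquad M_0(w(t))\ge M_0(\win), \qquad w_i(t)\ge\win_ie^{-2A\rho_1it}. \label{LIM}
\end{equation}
The bounds \eqref{CREA} and \eqref{PROP} pass to $w$ by Fatou's lemma. They do so for every $m>1$ and every pair $(\rho_0,\rho_1)$ satisfying \eqref{RHO}, because the system \eqref{APP} does not involve these parameters.

\medskip
\noindent\emph{Step 2: the initial time.}
Set $w(0)=\win$. The sequences $w(t)$ and $\win$ have the same mass, and $|x|=2x_+-x$ with $x_+=\max\{x,0\}$. Thus, by \eqref{LIM},
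\begin{equation*}
\|w(t)-\win\|_1 = 2\sum_{i\ge1}i\big(\win_i-w_i(t)\big)_+ \le 2\sum_{i\ge1}i\win_i\big(1-e^{-2A\rho_1it}\big).
\end{equation*}
The right-hand side tends to zero as $t\to0$ by dominated convergence, so $w\in C([0,\infty),Y_1)$.

Finally, fix $i\ge1$ and $t>0$. We have $0\le\sum_ja_{i,j}w_j\le2A\rho_1i$, so this sum and $L_i(w)$ are bounded on $(0,t)$. By \eqref{POS},
\begin{equation*}
\int_s^tG_i(w(\tau))\,d\tau = w_i(t)-w_i(s)+\int_s^tL_i(w(\tau))\,d\tau,
\end{equation*}
and the right-hand side has a finite limit as $s\to0$. Since $G_i(w)\ge0$, monotone convergence shows that $G_i(w)\in L^1(0,t)$ and that \eqref{INT} holds. So $w$ is a solution in the sense of Definition~\ref{DEF}, and the proof is complete. \qed

\begin{remark}
The condition $\alpha<1$ serves only to make $\theta$ positive in \eqref{KEY}. As in \cite{AGL}, the multiplicative kernel $\alpha=\beta=1$ is not covered.
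\end{remark}

\section{Continuous dependence on initial data and uniqueness}\label{SEC4}

For $y\in Y_{1+\beta}$, the bounds \eqref{LMC} and $a_{j,k}\le2A(jk)^\beta$ give
\begin{equation}
\|Q(y)\|_1 \le \sum_{j,k\ge1}(j+k)a_{j,k}|y_j||y_k| \le 4A\|y\|_{1+\beta}^2. \label{ABS}
\end{equation}
By Fubini's theorem, \eqref{WF} therefore extends to all $y\in Y_{1+\beta}$ and all $\phi$ with $|\phi_i|\le i$.

\begin{prop}\label{CDP}
Let $w$ and $\hat w$ be solutions to \eqref{EQ} such that $\|w(t)\|_{1+\beta}\le R$ and $\|\hat w(t)\|_{1+\beta}\le R$ for almost every $t\in(0,T)$. Then
\begin{equation*}
\|w(t)-\hat w(t)\|_1\le e^{4ARt}\|w(0)-\hat w(0)\|_1, \qquad t\in[0,T].
\end{equation*}
\end{prop}

\begin{proof}
Put $\xi=w-\hat w$ and $\phi_i=i\,\mathrm{sign}(\xi_i)$. Each $\xi_i$ is absolutely continuous, and \eqref{ABS} allows us to sum the identities $i|\xi_i|'=\phi_i(Q_i(w)-Q_i(\hat w))$ after integration in time. Thus $\|\xi\|_1$ is absolutely continuous and, by \eqref{WF} and symmetry,
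\begin{equation*}
\frac{d}{dt}\|\xi\|_1 = \frac12\sum_{j,k\ge1}D_\phi(j,k)\,a_{j,k}(w_j+\hat w_j)\xi_k \quad\text{almost everywhere in } (0,T).
\end{equation*}
Since $\phi_k\xi_k=k|\xi_k|$, it follows from \eqref{LMC} that $D_\phi(j,k)\xi_k\le\big((j+k)+j-k\big)|\xi_k|=2j|\xi_k|$. Hence
\begin{equation*}
\frac{d}{dt}\|\xi\|_1 \le 2A\|w+\hat w\|_{1+\beta}\|\xi\|_\beta \le 4AR\|\xi\|_1,
\end{equation*}
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
The solution of Theorem~\ref{TH1} is bounded in $Y_{1+\beta}$ by \eqref{PROP}, and it is the only such solution by Proposition~\ref{CDP}. Uniqueness implies the semigroup property. The set $\mathcal{S}(\rho_0,\rho_1,R)$ is positively invariant by mass conservation, \eqref{ZERO} and \eqref{PROP}. For $y$ and $z$ in this set and $s,t\ge0$, Proposition~\ref{CDP} and \eqref{ABS} give
\begin{equation*}
\|\Psi(t;y)-\Psi(s;z)\|_1\le4AR^2|t-s|+e^{4ARs}\|y-z\|_1,
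\end{equation*}
so $\Psi$ is continuous.
\end{proof}

\section{Stationary solutions}\label{SEC5}

We use Schauder's theorem: a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point. Its application to dynamical systems is classical \cite{Ama90, GPV04} and is recalled in the proof.

\begin{proof}[Proof of Theorem~\ref{TH3}]
Choose an integer $n\ge\rho_1/\rho_0>1$, and define $z\ge0$ by $z_n=(\rho_1-\rho_0)/(n-1)>0$, $z_1=\rho_0-z_n$, and $z_i=0$ otherwise. Then $M_0(z)=\rho_0$ and $M_1(z)=\rho_1$. With $R=\max\{\mu_{1+\beta},\mu_2,M_2(z)\}$, the set
\begin{equation*}
\mathcal{K}=\big\{y\in Y_1^+ : M_0(y)\ge\rho_0,\ M_1(y)=\rho_1,\ M_2(y)\le R\big\}\subset\mathcal{S}(\rho_0,\rho_1,R)
\end{equation*}
is convex and compact in $Y_1$, and it is positively invariant by Theorems~\ref{TH1} and~\ref{TH2}.

In case (a), we have $D_\phi=0$ for $\phi_i\equiv1$, so $M_0$ is constant along trajectories by \eqref{WF}. We then set $\mathcal{Z}=\{y\in\mathcal{K}:M_0(y)=\rho_0\}$. In case (b), we take $\phi_1=0$ and $\phi_i=1$ for $i\ge2$. Then $D_\phi(1,1)=0$, and the assumption says that $D_\phi(j,k)\ge0$ for all other pairs. So $M_0(w)-w_1$ does not decrease along trajectories, and we set $\mathcal{Z}=\{y\in\mathcal{K}:M_0(y)-y_1\ge z_n\}$.

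In both cases, $\mathcal{Z}$ contains $z$ and is convex, compact and positively invariant. For each integer $p\ge0$, the fixed points of $\Psi(2^{-p};\cdot)$ in $\mathcal{Z}$ form a compact set, which is non-empty by Schauder's theorem. These sets decrease as $p$ increases, so they have a common point $w^\star$. Then $\Psi(t;w^\star)=w^\star$ for all dyadic $t\ge0$, and for all $t\ge0$ by continuity. Thus $w^\star$ is a stationary solution. It lies in every $Y_m$ by \eqref{CREA}, and its remaining properties follow from $w^\star\in\mathcal{Z}$.
\end{proof}

\end{document}
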